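\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{The $L$-functions of Witt coverings by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract. }A short, self-contained proof is given of the theorem of Liu and Wei on the degree and the Newton polygon of the $L$-function of a non-degenerate Witt covering. Dwork's operator is made block triangular by one change of basis, and no homology is used.

\section{Introduction}

We begin with the notation needed to state the theorem.

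Fix a prime $p$, a power $q=p^a$, and a character $\psi$ of $W_m(\mathbb{F}_p)=\mathbb{Z}/p^m$ of order $p^m$, with values in $\overline{\mathbb{Q}}_p$. Here $W_m$ denotes Witt vectors of length $m$. Consider an element $f$ of $W_m(\mathbb{F}_q[x_1^{\pm1},\dots,x_n^{\pm1}])$ whose first coordinate is not constant. The covering $F(y)-y=f(x)$ of the torus, where $F$ is the Frobenius, has the $L$-function
$$L_f(t)=\exp\Big(\sum_{l\geq1}S_l(f)\frac{t^l}{l}\Big),\qquad
S_l(f)=(-1)^{n-1}\sum_{x\in(\mathbb{F}_{q^l}^{\times})^n}\psi(\Tr f(x)),$$
the trace being taken from $W_m(\mathbb{F}_{q^l})$ to $W_m(\mathbb{F}_p)$. Let $\lambda_i(y)$ be the Witt vector with $y$ in position $i$ and zeros elsewhere. Expand $f$ as a finite sum
$$f=\sum_{i=0}^{m-1}\sum_{u\in I_i}\lambda_i(a_{iu}x^u),\qquad I_i\subset\mathbb{Z}^n,\quad a_{iu}\in\mathbb{F}_q^{\times},$$
and put $e_i=p^{m-1-i}$. A sum or product over $i,u$ always runs over the pairs occurring here.

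The Newton polyhedron $\Delta=\Delta_\infty(f)$ is the convex hull of $0$ and the points $e_iu$. The vector $f$ is {\it non-degenerate} if $\dim\Delta=n$ and, for each face $\tau$ of $\Delta$ with $0\notin\tau$, the Laurent polynomials
$$f_s^{\tau}=\sum_{i,u:\ e_iu\in\tau}u_s(a_{iu}x^u)^{e_i},\qquad s=1,\dots,n,$$
have no common zero in $(\overline{\mathbb{F}}_q^{\times})^n$.

Let $M$ be the set of lattice points in the cone spanned by $\Delta$. For $u\in M$ put $\deg u=\min\{t\geq0:u\in t\Delta\}$. This function is homogeneous and subadditive. Let $D$ be the least common denominator of its values, and put
$$P_\Delta(t)=(1-t^D)^n\sum_{u\in M}t^{D\deg u}.$$

\begin{theorem}[Liu--Wei]\label{main}
Let $f$ be non-degenerate, and put $N=n!\Vol(\Delta)$. Then $P_\Delta(t)=\sum_{j=1}^Nt^{Dh_j}$ for some $h_1\leq\dots\leq h_N$, and $L_f(t)=\sum_rC_rt^r$ is a polynomial of degree $N$ with
$$\ord_qC_r\geq h_1+\dots+h_r\quad(1\leq r\leq N),\qquad \ord_qC_N=h_1+\dots+h_N.$$
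In other words, the Newton polygon of $L_f$ is on or above the Hodge polygon of $P_\Delta$, whose slopes are the $h_j$, and the two polygons have the same endpoints.
\end{theorem}

This is the main theorem of [LW], numbered 1.3 there. No restriction is placed on $p$, $m$, $n$, or the position of the origin in $\Delta$. We do not discuss the separate bound in [LW] for the total degree when $f$ is degenerate, or the consequences drawn there from the theorem.

For $m=1$ the theorem is due to Adolphson and Sperber [AS], who extended Dwork's work on hypersurfaces [Dw, Dw2]. The proof in [LW] follows theirs. A $p$-adic Koszul complex is shown to be acyclic by reducing it to characteristic $p$, passing to leading terms, and resolving the result along the faces of $\Delta$. This calls on theorems of Monsky, Kouchnirenko, Hochster and Serre. Several rounds of successive approximation and a compactness argument then give the estimates on homology. Later work, such as [Liu] on twisted sums and [Li] on rigid cohomology for $m=1$, quotes the acyclicity from [LW] or [AS].

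Our proof rests on one observation. Let $\nabla_1,\dots,\nabla_n$ be Dwork's differential operators. There is a set $V$ of $N$ exponents such that the series $\nabla_1^{k_1}\cdots\nabla_n^{k_n}x^v$, $v\in V$, form an orthogonal basis of Dwork's space for every growth rate $b$ with $\frac1{p-1}<b<\frac p{p-1}$. In this basis the Frobenius is block triangular, with diagonal blocks $p^{k_1+\dots+k_n}A$ for a single $N\times N$ matrix $A$. Summing a geometric series shows that $L_f$ is a polynomial. The upper end of the interval for $b$ gives the Hodge bound, and the lower end gives the endpoint. The commutative algebra behind the basis is proved directly, from Gordan's lemma, Nakayama's lemma and the Nullstellensatz.

Several ingredients are borrowed, although all are proved below. Sections 2--4 are Dwork's theory in the form given to it in [LW, \S\S2--4]. The interval for $b$, and the use of a right inverse of the Frobenius to find the endpoint, occur in [LW, \S8]. Proposition \ref{alg} is a form of a theorem of Kouchnirenko [Ko]. We obtain it from the ring of the cone over $\Delta$, which is familiar from work such as Batyrev's [Ba]. Lemma \ref{free} is a case of Hochster's theorem [Ho], and its proof adapts the Frobenius splitting argument of Hochster and Huneke [HH]. The factorization of Dwork's characteristic series into shifts of $L_f$, which the triangular form displays, is a known consequence of the trace formula [LWa]. We have not seen the basis itself used elsewhere.

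\section{The splitting function}

Write $\ord=\ord_p$, $\delta=\frac1{p-1}$ and $\zeta=\psi(1)$. Let $K=\mathbb{Q}_p(\mu_{q-1},\zeta)$, with ring of integers $\mathcal{O}$ and residue field $\mathbb{F}_q$. Let $\sigma$ be the automorphism of $K$ that fixes $\zeta$ and is the $p$-th power map on $\mu_{q-1}$. For real $b>0$ put
$$\nu_b\Big(\sum_{u\in M}c_ux^u\Big)=\inf_u\,(\ord c_u-b\deg u).$$
Let $B_b$ be the space of series over $K$ for which $\ord c_u-b\deg u\to\infty$. It is a Banach algebra, with $\nu_b(gh)\geq\nu_b(g)+\nu_b(h)$, and $B_b\subset B_{b'}$ for $b'<b$.

The Artin--Hasse series $E(t)=\exp(\sum_{j\geq0}t^{p^j}/p^j)$ belongs to $1+t+t^2\mathbb{Z}_p[[t]]$, so $E(t)-1$ has a compositional inverse over $\mathbb{Z}_p$. Hence, for $0\leq i\leq m-1$, there is a unique $\pi_i$ in the maximal ideal of $\mathbb{Z}_p[\zeta]$ with $E(\pi_i)=\zeta^{p^i}$. Put $\pi=\pi_{m-1}$.

\begin{lemma}\label{roots}
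We have $\ord\pi_i=\delta/e_i$, \ $\sum_{j\geq0}\pi_i^{p^j}/p^j=0$, and $\pi_i^{e_i}\equiv\pi\pmod{p\pi_i}$.
\end{lemma}
\pf The order of $\pi_i$ is that of $\zeta^{p^i}-1$. The sum is $\log\zeta^{p^i}=0$. Since $E(t)^{e_i}\equiv E(t^{e_i})$ modulo $pt$, we have $E(\pi)\equiv E(\pi_i^{e_i})$ modulo $p\pi_i$. Applying the inverse series gives the congruence. \epf

Let $\omega$ denote the Teichm\"uller lift, and put
$$y_{iu}=\omega(a_{iu})x^u,\qquad E_f=\prod_{i,u}E(\pi_iy_{iu}).$$
As $\deg u\leq1/e_i$, we have $\nu_c(\pi_iy_{iu})\geq(\delta-c)/e_i$. Therefore
\begin{equation}\label{Ef}
E_f^{\pm1}\in B_c\quad\text{and}\quad\nu_c(E_f^{\pm1})\geq0\qquad(0<c<\delta).
\end{equation}
Letting $c\to\delta$ in each coefficient shows that $\nu_\delta(E_f^{\pm1})\geq0$ as well. Define $\phi:B_c\to B_{c/p}$ by $\phi(\sum c_ux^u)=\sum c_u^{\sigma}x^{pu}$.

\begin{lemma}\label{split}
Put $E_{f,l}=\prod_{j=0}^{al-1}\phi^j(E_f)$. Then $\psi(\Tr f(x))=E_{f,l}(\omega(x))$ for all $x\in(\mathbb{F}_{q^l}^\times)^n$.
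\end{lemma}
\pf For $y\in\mathbb{F}_{q^l}$ put $w=\sum_{j<al}\omega(y)^{p^j}\in\mathbb{Z}_p$, so that $\Tr\lambda_i(y)=p^iw$ modulo $p^m$. Taking logarithms shows that $\prod_{j<al}E(t\,\omega(y)^{p^j})=E(t)^w$. Both sides have integral coefficients, and at $t=\pi_i$ the right side is $\psi(\Tr\lambda_i(y))$. Take $y=a_{iu}x^u$ and multiply over $i,u$. \epf

\section{The trace formula}

From now on $b$ denotes any real number with $\delta<b<p\delta$. Define
$$\Psi\Big(\sum c_ux^u\Big)=\sum c_{pu}^{\sigma^{-1}}x^u,\qquad\alpha(g)=\Psi(E_fg).$$
We have $\Psi(\phi(g)h)=g\Psi(h)$ and $\nu_{pc}(\Psi g)\geq\nu_c(g)$. By (\ref{Ef}), $\alpha$ is a $\sigma^{-1}$-linear map
\begin{equation}\label{alpha}
\alpha:B_{b/p}\to B_b,\qquad\nu_b(\alpha g)\geq\nu_{b/p}(g).
\end{equation}
The inclusion $B_b\subset B_{b/p}$ is the limit in norm of its truncations to bounded degree. So the $K$-linear operators $\alpha^{al}$ on $B_b$, $l\geq1$, are limits of operators of finite rank.

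Such a limit has a trace, equal to the sum of its diagonal entries in any orthogonal basis [Se]. Indeed, this sum is the usual trace for operators of finite rank, and every diagonal entry is bounded by the operator norm.

\begin{prop}\label{trace}
We have $S_l(f)=-(1-q^l)^n\Tr(\alpha^{al};B_b)$.
\end{prop}
\pf Write $E_{f,l}=\sum c_ux^u$. Since $\alpha^{al}(g)=\Psi^{al}(E_{f,l}\,g)$, the trace in the monomial basis is $\sum_{u\in M}c_{(q^l-1)u}$. The sum of $E_{f,l}$ over $\mu_{q^l-1}^n$ is $(q^l-1)^n$ times this number. Now use Lemma \ref{split}. \epf

\section{The differential operators}

Put $\gamma_{ij}=\sum_{l=0}^jp^{j-l}\pi_i^{p^l}$. For $s=1,\dots,n$, let $\partial_s=x_s\,\partial/\partial x_s$ and
$$H_s=\sum_{i,u}u_s\sum_{j\geq0}\gamma_{ij}\,y_{iu}^{p^j},\qquad
G_s=\sum_{i,u}u_s\,y_{iu}^{e_i},\qquad
\nabla_s=\pi^{-1}(\partial_s+H_s).$$
The Laurent polynomial $G_s$ has coefficients in $\mathcal{O}$ and exponents in $\Delta$, so $\nu_b(G_s)\geq-b$. The next lemma says that $\nabla_s$ is a small perturbation of multiplication by $G_s$.

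\begin{lemma}\label{small}
The operators $\nabla_s$ act on $B_b$, and there is an $\varepsilon>0$, depending on $b$, such that
$$\nu_b(\nabla_sg-G_sg)\geq\nu_b(g)-b+\varepsilon\qquad(g\in B_b).$$
\end{lemma}
\pf We have $\nu_b(\pi^{-1}\partial_sg)\geq\nu_b(g)-\delta$, and $\delta<b$. So it suffices to show that $H_s\in B_b$ and $\nu_b(H_s-\pi G_s)>\delta-b$. Consider the term of index $(i,u,j)$, and put $r=p^j/e_i$. Its degree is at most $r$. We use Lemma \ref{roots} and the congruence $\gamma_{ij}\equiv\pi_i^{p^j}$ modulo $p\pi_i$.

If $r<1$, then $\ord\gamma_{ij}=r\delta$, and the term has $\nu_b\geq r(\delta-b)>\delta-b$.

If $r=1$, then $\ord(\gamma_{ij}-\pi)>1\geq\delta$. So the difference between the term and the matching term of $\pi G_s$ has $\nu_b>\delta-b$.

If $r>1$, then $\gamma_{ij}=-\sum_{l\geq1}\pi_i^{p^{j+l}}/p^l$ has order at least $\min_{l\geq1}(p^lr\delta-l)=pr\delta-1$. So the term has
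$$\nu_b\geq r(p\delta-b)-1>(p\delta-b)-1=\delta-b,$$
and the first bound tends to infinity with $j$. \epf

\begin{lemma}\label{commute}
The $\nabla_s$ commute with one another, and $\alpha\nabla_s=p\nabla_s\alpha$.
\end{lemma}
\pf The first claim holds because $\partial_rH_s=\partial_sH_r$. The relations $\gamma_{i0}=\pi_i$ and $\gamma_{ij}=\pi_i^{p^j}+p\gamma_{i,j-1}$ give $H_s=\partial_sE_f/E_f+p\phi(H_s)$. Since $\Psi\partial_s=p\partial_s\Psi$, we get
$$\alpha(\partial_sg+H_sg)=\Psi\big(\partial_s(E_fg)+p\phi(H_s)E_fg\big)=p(\partial_s+H_s)\alpha(g).$$
Finally, $\sigma$ fixes $\pi$. \epf

\section{The triangular form of the Frobenius}

For $k\in\mathbb{Z}_{\geq0}^n$ write $|k|=\sum k_s$, $G^k=\prod G_s^{k_s}$ and $\nabla^k=\prod\nabla_s^{k_s}$. Let $\bar G_s$ be the reduction of $G_s$ to $\mathbb{F}_q$. Non-degeneracy enters only through the following statement, whose proof occupies Section 6.

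\begin{prop}\label{alg}
There is a finite set $V\subset M$ such that, for every $T\geq0$, the products $\bar G^kx^v$ with $v\in V$ and $|k|+\deg v\leq T$ form a basis of $\bigoplus_{\deg u\leq T}\mathbb{F}_q\,x^u$.
\end{prop}

Comparing dimensions for all $T$ gives $\sum_{u\in M}t^{D\deg u}=\sum_{k,v}t^{D(|k|+\deg v)}$. As $T\to\infty$, the two counts are asymptotic to $\Vol(\Delta)T^n$ and $|V|T^n/n!$. Hence
\begin{equation}\label{hodge}
P_\Delta(t)=\sum_{v\in V}t^{D\deg v},\qquad|V|=n!\Vol(\Delta)=N.
\end{equation}
Thus the numbers $h_j$ of Theorem \ref{main} are the degrees of the elements of $V$.

\begin{prop}\label{basis}
Every $g\in B_b$ has a unique convergent expansion $g=\sum_{k}\sum_{v\in V}c_{k,v}\nabla^kx^v$ with $c_{k,v}\in K$, and
\begin{equation}\label{norm}
\nu_b(g)=\min_{k,v}\big(\ord c_{k,v}-b(|k|+\deg v)\big).
\end{equation}
\end{prop}
\pf Let $Y$ be the Banach space of families $(c_{k,v})$ for which the expression in (\ref{norm}) tends to infinity, with its minimum as valuation. Define $U_0,U:Y\to B_b$ by
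$$U_0(c)=\sum c_{k,v}G^kx^v,\qquad U(c)=\sum c_{k,v}\nabla^kx^v.$$
A square matrix over $\mathcal{O}$ is invertible if its reduction is. So, by Proposition \ref{alg}, the $G^kx^v$ with $|k|+\deg v\leq T$ form an $\mathcal{O}$-basis of $\bigoplus_{\deg u\leq T}\mathcal{O}x^u$ for every $T$. It follows that $U_0$ is a bijection from finite families to polynomials, and that neither it nor its inverse lowers valuations. By completion, $U_0$ is an isometry of $Y$ onto $B_b$.

Lemma \ref{small} and induction on $|k|$ give
$$\nu_b(\nabla^kx^v-G^kx^v)\geq-b(|k|+\deg v)+\varepsilon.$$
Thus $U_0^{-1}U-1$ has norm less than $1$, and $U$ too is a surjective isometry. \epf

Let $\rho(g)\in K^V$ be the column vector $(c_{0,v})_{v\in V}$. It does not depend on $b$, because an expansion in $B_b$ is also an expansion in $B_{b'}$ for $\delta<b'<b$. Clearly $\rho\circ\nabla_s=0$, and (\ref{norm}) gives
\begin{equation}\label{rho}
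\ord\rho(g)_u\geq\nu_b(g)+b\deg u\qquad(u\in V).
\end{equation}
Let $A$ be the $V\times V$ matrix with columns $\rho(\alpha x^v)$, and put
$$A_q=AA^{\sigma^{-1}}\cdots A^{\sigma^{1-a}}.$$

\begin{prop}\label{det}
We have $L_f(t)=\det(1-tA_q)$.
\end{prop}
\pf By Lemma \ref{commute}, $\alpha\nabla^kx^v=p^{|k|}\nabla^k\alpha x^v$, which $\rho$ kills unless $k=0$. Therefore
\begin{equation}\label{intertwine}
\rho(\alpha g)=A\,\rho(g)^{\sigma^{-1}}\qquad(g\in B_b),
\end{equation}
and so $\rho(\alpha^{al}g)=A_q^l\,\rho(g)$. Expanding $\alpha^{al}x^v$ in the basis, we find
$$\alpha^{al}\nabla^kx^v=q^{l|k|}\nabla^k\alpha^{al}x^v
=q^{l|k|}\sum_{u\in V}(A_q^l)_{uv}\nabla^kx^u+(\text{terms in }\nabla^{k'}x^u\text{ with }|k'|>|k|).$$
The sum of the diagonal entries is
$$\Tr(\alpha^{al};B_b)=\sum_kq^{l|k|}\Tr A_q^l=(1-q^l)^{-n}\Tr A_q^l.$$
Proposition \ref{trace} now reads $S_l(f)=-\Tr A_q^l$ for all $l\geq1$, which is the assertion. \epf

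\section{The ring of the Newton polyhedron}

This section proves Proposition \ref{alg}, working entirely over $\mathbb{F}_q$.

Let $\Gamma$ be the monoid of lattice points in the cone spanned by $\Delta\times\{D\}$ in $\mathbb{R}^{n+1}$. It consists of the $\beta=(u,d)\in M\times\mathbb{Z}$ with $d\geq D\deg u$. Write $X^\beta=x^uz^d$, and let $R=\bigoplus_{\beta\in\Gamma}\mathbb{F}_qX^\beta$, graded by $d$. This ring is a domain of transcendence degree $n+1$, and is finitely generated by Gordan's lemma. Put
$$g_s=z^D\bar G_s\in R,\qquad\Lambda=\mathbb{F}_q[z,g_1,\dots,g_n],\qquad\mathfrak{m}=(z,g_1,\dots,g_n)\subset\Lambda.$$

\begin{lemma}
The space $R/\mathfrak{m}R$ has finite dimension.
\end{lemma}
\pf Let $\chi:R\to\overline{\mathbb{F}}_q$ be an $\mathbb{F}_q$-algebra homomorphism killing $\mathfrak{m}$, and put $\Gamma'=\{\beta\in\Gamma:\chi(X^\beta)\neq0\}$. By the Nullstellensatz it suffices to show that $\Gamma'=\{0\}$.

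A sum of elements of $\Gamma$ lies in $\Gamma'$ exactly when every summand does. Let $\Phi$ be the smallest face of the cone that contains $\Gamma'$. Some sum $\beta_0$ of elements of $\Gamma'$ lies in the relative interior of $\Phi$. If $\beta\in\Gamma\cap\Phi$, then $j\beta_0-\beta\in\Gamma$ for large $j$, so $\beta\in\Gamma'$. Thus $\Gamma'=\Gamma\cap\Phi$.

As $\overline{\mathbb{F}}_q^\times$ is divisible, the map $\beta\mapsto\chi(X^\beta)$ extends from $\Gamma'$ to a character $(u,d)\mapsto\xi^u\eta^d$ of $\mathbb{Z}^{n+1}$. Suppose that $\Phi\neq\{0\}$. Then $\Phi$ is spanned by $\tau\times\{D\}$ for a face $\tau$ of $\Delta$, and $0\notin\tau$ because $\chi(z)=0$. But $0=\chi(g_s)=\eta^Df_s^\tau(\xi)$ for every $s$, contrary to non-degeneracy. \epf

The monomials $x^uz^{D\deg u}$ span $R/zR$. Choose $V\subset M$ so that the $x^vz^{D\deg v}$, $v\in V$, form a basis of $R/\mathfrak{m}R$. By the graded Nakayama lemma they generate $R$ as a $\Lambda$-module. In particular $\Lambda$ has transcendence degree $n+1$, so it is a polynomial ring in $z,g_1,\dots,g_n$.

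\begin{lemma}\label{free}
The $x^vz^{D\deg v}$, $v\in V$, form a basis of $R$ over $\Lambda$.
\end{lemma}
\pf We first show that $R$ is projective. A maximal independent subset of the generators spans a free $\Lambda$-module $R'\subset R$, and $cR\subset R'$ for some nonzero $c\in\Lambda$. Scale $c$ so that some monomial $X^{\beta_0}$ has coefficient $1$ in it. For a power $Q$ of $q$, define
$$\Theta\Big(\sum_\beta r_\beta X^\beta\Big)=\sum_{\beta\in\mathbb{Z}^{n+1}}r_{Q\beta+\beta_0}X^\beta.$$
Then $\Theta(r^Qr')=r\,\Theta(r')$ for $r,r'\in R$.

The monoid $\Gamma$ is cut out of $\mathbb{Z}^{n+1}$ by finitely many inequalities $\ell\geq0$, where the $\ell$ are integral linear forms. Take $Q$ larger than every $\ell(\beta_0)$, and so large that the exponents occurring in $c$ are distinct modulo $Q$. Then $\Theta(c)=1$. Also $\Theta(R)\subset R$, since $\ell(Q\beta+\beta_0)\geq0$ forces $\ell(\beta)>-1$.

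Now give $R'$ a second $\Lambda$-module structure, in which $h$ acts as $h^Q$. It is still free, because $\Lambda$ is free over $\mathbb{F}_q[z^Q,g_1^Q,\dots,g_n^Q]$. With this structure on $R'$, the maps
$$R\xrightarrow{\ r\,\mapsto\,cr^Q\ }R'\xrightarrow{\ \Theta\ }R$$
are $\Lambda$-linear, and their composite is the identity. So $R$ is projective.

The surjection $\Lambda^V\to R$ given by our generators therefore splits. It is bijective modulo $\mathfrak{m}$, so its kernel $Z$ satisfies $Z=\mathfrak{m}Z$. Since $Z$ is graded, $Z=0$. \epf

By the lemma, the part of $R$ of degree $d$ has the $\mathbb{F}_q$-basis
$$z^jg^kx^vz^{D\deg v}=z^d\,\bar G^kx^v,\qquad j=d-D(|k|+\deg v)\geq0.$$
That part is $z^d\bigoplus_{\deg u\leq d/D}\mathbb{F}_q\,x^u$. Taking $d=\lfloor DT\rfloor$ and dividing by $z^d$ proves Proposition \ref{alg}.

\section{The slopes of the $L$-function}

In view of (\ref{hodge}) and Proposition \ref{det}, the two propositions below complete the proof of Theorem \ref{main}. For $J\subset V$ write $\deg J=\sum_{v\in J}\deg v$.

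\begin{prop}\label{lower}
We have $\ord_qC_r\geq h_1+\dots+h_r$ for $1\leq r\leq N$.
\end{prop}
\pf By (\ref{alpha}) and (\ref{rho}), $\ord A_{uv}\geq b\deg u-\frac bp\deg v$. Since $A$ does not depend on $b$, we may let $b\to p\delta$ and obtain
$$\ord A_{uv}\geq\delta(p\deg u-\deg v).$$
So the minor of $A$ with rows $J$ and columns $J'$ has order at least $\delta(p\deg J-\deg J')$. By the Cauchy--Binet formula,
$$(-1)^rC_r=\sum_{J_0,\dots,J_{a-1}}\ \prod_{j=0}^{a-1}\det(A_{J_j,J_{j+1}})^{\sigma^{-j}},$$
where the $J_j$ run over the $r$-element subsets of $V$ and $J_a=J_0$. Each product has order at least $\delta(p-1)\sum_j\deg J_j\geq a(h_1+\dots+h_r)$. \epf

\begin{prop}
We have $\ord_qC_N=h_1+\dots+h_N$. In particular $C_N\neq0$.
\end{prop}
\pf We have $\ord_qC_N=\ord\det A$. By Proposition \ref{lower}, it suffices to show that $\ord\det A\leq\deg V$.

For $v\in V$ put $w_v=E_f^{-1}x^{pv}\in B_{b/p}$. Then $\alpha w_v=x^v$ and $\nu_\delta(w_v)\geq-p\delta\deg v$. Let $w_{v,T}$ be the sum of the terms of $w_v$ of degree at most $T$, and let $A'_T$ be the matrix with columns $\rho(w_{v,T})^{\sigma^{-1}}$. Since $w_{v,T}$ is a polynomial, we may let $b\to\delta$ in (\ref{rho}). This gives
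$$\ord(A'_T)_{uv}\geq\delta(\deg u-p\deg v),\qquad\text{hence}\qquad\ord\det A'_T\geq-\deg V.$$

Now fix $b$ and let $T\to\infty$. Then $w_{v,T}\to w_v$ in $B_{b/p}$, so $\alpha w_{v,T}\to x^v$ in $B_b$ by (\ref{alpha}). By (\ref{intertwine}), $AA'_T$ tends to the identity matrix. For large $T$ its determinant is a unit, and then
$$\ord\det A=-\ord\det A'_T\leq\deg V.$$
This proves the proposition, and with it Theorem \ref{main}. \epf

\end{document}
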